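\documentclass[reqno,11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\sfH}{\mathsf{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\CI}{C^\infty}
\newcommand{\CIc}{C^\infty_{\mathrm c}}
\newcommand{\Hch}{H_{\mathrm{c},h}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Op}{\operatorname{Op}}
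\newcommand{\Ell}{\operatorname{Ell}}
\newcommand{\WFsc}{\operatorname{WF}_{\mathrm{sc}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\pfstep}[1]{\smallskip\noindent$\bullet$\ \underline{\textit{#1}}}

\begin{document}

\title{A short proof of semiclassical propagation through cone points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hintz's theorem on the propagation of semiclassical regularity through a cone point, for operators whose scaling-critical terms need not be symmetric. After rescaling by the wavelength, one explicit weight gives a commutator estimate which covers both radial sets and the flow between them. A compactness argument removes the error term. The proof needs no separate radial point estimates and no quantitative estimate for the model scattering problem. It also dispenses with two technical assumptions on the variable order.
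\end{abstract}

\maketitle

\section{Introduction}
\label{SI}

Let $X=[0,2x_0)_x\times Y$ be an $n$-dimensional manifold with a conic metric $g=\dd x^2+x^2k(x)$. We consider semiclassical Helmholtz operators
\begin{equation}
\label{EqP}
  P=h^2\Delta_g-z+h^2x^{-2}Q_{1,z}+hx^{-1}q_{0,z},\qquad z=1+O(h),
\end{equation}
whose lower order terms are complex and, at distance $h$ from the cone point, as strong as the Laplacian. A complex inverse square potential on $\R^n$ is an example. The main result of Hintz \cite[Theorem~4.10]{HintzCone} describes how regularity passes through $x=0$ for such operators.\footnote{Numbered references to \cite{HintzCone} are to the arXiv version of January 2021.} His high energy resolvent bounds for inverse square potentials and for the Dirac--Coulomb equation are deduced from it. We give a new proof of this result, which in summary reads as follows. The exact hypotheses, and the companion estimate for $P^*$, are in Theorem~\ref{ThmMain}.

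\begin{thm}[Propagation through a cone point, short form]
\label{ThmI}
Suppose that $l$ is not an indicial weight, and that the model operator $N(P)$ on the exact cone has no nonzero outgoing solutions of weight $l$. Let $\sfb$ be an order function which does not increase along the Hamilton flow and satisfies the threshold conditions at the radial sets. If every backward broken bicharacteristic from $\supp\chi$ reaches the elliptic set of $E$ within $\{\tilde\chi=1\}$, then
\[
  \|\chi u\|_{\Hch^{s,l,\alpha,\sfb}}\leq C\Bigl(\|\tilde\chi Pu\|_{\Hch^{s-2,l-2,\alpha,\sfb+1}}+\|Eu\|_{\Hch^{s,l,\alpha,\sfb}}+h^{1/4}\|\tilde\chi u\|_{\Hch^{-N,l,\alpha,\sfb}}\Bigr).
\]
\end{thm}

For self-adjoint problems, propagation through conic singularities was established by Melrose--Wunsch \cite{MelroseWunsch} and Melrose--Vasy--Wunsch \cite{MVW}, and high energy bounds for real inverse square potentials by Duyckaerts \cite{Duyckaerts}. The proof in \cite{HintzCone}, which needs no symmetry, has three parts.
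\begin{enumerate}
\item Two saddle point estimates in the semiclassical cone calculus of \cite{HintzPowers} are joined by real principal type propagation. The result is iterated to weaken its error term.
\item A quantitative estimate for $N(P)$ is derived from two further radial point estimates, which require regularization, and from a Fredholm argument \cite[Lemma~4.8]{HintzCone}.
\item The first two parts are glued by a cutoff at $x\sim\sqrt h$, using a lossy comparison of their function spaces \cite[Corollary~3.7]{HintzCone}.
\end{enumerate}
The later work \cite{HintzWave} on wave equations likewise combines microlocal estimates with the inversion of model operators. Here the three parts are replaced by one commutator computation, one weight, and one passage to the limit. Our inputs are the symbol calculus with the sharp G\aa rding inequality, and elliptic theory on a cylinder. We quote no propagation or scattering estimate.

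\subsection{Sketch of the proof}

In the variable $r=x/h$, the operators $P$ form a bounded family on one infinite cone, and they converge locally to $N(P)$. Let $\xi$ and $\eta$ be the radial and angular momenta. On the characteristic set $\xi^2+|\eta|^2=1$, the function $\xi$ increases along the flow at a rate at least $|\eta|^2$ when $x$ is small. We use the weight which on this set equals
\begin{equation}
\label{EqIWeight}
  w_{M,R}=r^{\sfb}\Bigl(K\,\frac{Rr}{R+r}\Bigr)^{M(1-\xi)},\qquad M,R\geq1,
\end{equation}
where we take $\alpha=0$. Near $\eta=0$ the threshold conditions give the commutator a sign. Elsewhere the second factor does so, once $K$ is large. This yields an estimate with an error term on a compact part of the cone, uniformly in $h$ and $R$.

For $R=1$ the weight is comparable to $r^\sfb$. If the theorem were false, this case would produce a nonzero limit $v$ of approximate solutions, with $N(P)v=0$. Letting $R\to\infty$ in the same estimate shows that $v$ decays faster than any power of $r$ wherever $\xi<1$. So $v$ is outgoing, which the hypothesis forbids.

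Several of these ideas have well-known sources. The function spaces, the thresholds and the role of $N(P)$ are due to Hintz, who also notes that the substitution $r=x/h$ turns his quantization into the b-scattering one \cite[Lemma~3.6]{HintzCone}. Monotonicity of the radial momentum underlies the work of Mourre \cite{Mourre}, G\'erard--Isozaki--Skibsted \cite{GIS} and Melrose \cite{MelroseSc}. Exponentiating an escape function to dominate subprincipal terms goes back to H\"ormander \cite{HormanderEns}; for escape functions used as variable orders, see \cite{FaureSjostrand,VasyMini}. The compactness argument is of the kind used for limiting absorption \cite{Agmon} and for perturbations of Fredholm problems \cite[\S2.7]{VasyKdS}. Our contribution is the observation that the family~\eqref{EqIWeight} gives both the uniform estimate and the radiation condition for the limit, so that $N(P)$ never has to be inverted.

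\subsection{Outline of the paper}

Section~\ref{SC} fixes the function spaces and lists the standard facts we use. Section~\ref{SP} contains the commutator estimate, the weight, and the statement and proof of the theorem. Appendix~\ref{SA} shows that indicial weights must be excluded.

\section{Review of the calculus on a cone}
\label{SC}

Let $Y$ be a closed connected manifold of dimension $n-1\geq0$, and let $k(x)$ be a smooth family of metrics on $Y$. For $h\in(0,1)$ put
\[
  r=x/h,\qquad \rho=1+r,\qquad \cC=(0,\infty)_r\times Y.
\]
We regard functions on $X$ as $h$-dependent functions on $\cC$. Since $r\pa_r=x\pa_x$, the $r\pa_r$- and $\pa_y$-derivatives of an element of $\CIc(X)$ are bounded uniformly in $h$. We write covectors as $\xi\,\dd r+r\,\eta\cdot\dd y$, and set
\[
  \zeta=(\xi,\eta),\qquad p=\xi^2+|\eta|^2-1,\qquad |\eta|=|\eta|_{k(x)}.
\]
By \emph{phase space} we mean the space of all $(x,y,\xi,\eta)$ with $x\geq0$, radially compactified in $\zeta$. An \emph{order function} is a real smooth function $\sfb$ on it.

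All estimates take place over a fixed compact subset of $X$. Away from this set we modify $k$ and $\sfb$ so that they are defined for all $x\geq 0$ and independent of $x$ for large $x$. The $L^2$ pairing is linear in its first argument and uses the density $h^{-n}|\dd g|=r^{n-1}|\dd r\,\dd k(hr)|$, which is uniformly equivalent to its value at $h=0$.

\subsection{Symbols, operators, Sobolev spaces}

Symbols are defined on $r\geq1$. Let $V$ denote any product of the vector fields $r\pa_r$, $\pa_y$, $\la\zeta\ra\pa_\zeta$. A \emph{weight} is a function $w>0$ with $|V\log w|\leq C_V\log\rho$ for all $V$, including the empty product. For example, $r^\sfb$ is a weight, uniformly in $h$. The class $S^s(w)$ is defined by
\[
  |a|\leq C\la\zeta\ra^sw,\qquad |Va|\leq C_{V,\eps}\,r^\eps\la\zeta\ra^sw\quad\text{for all }V\text{ and all }\eps>0.
\]
Identify the cone over a chart of $Y$ with an open cone in $\R^n$ and quantize there. Adding operators with smooth, rapidly decaying kernels, we obtain the class $\Psi^s(w)$ of scattering operators. We take their kernels to be supported where $r,r'\geq1$ and $|\log(r/r')|$ is bounded. Over $x\geq c>0$ we have $r\sim h^{-1}$, and these are semiclassical operators in the usual sense.

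For $s\in\mathbb N_0$ and $l,b_0\in\R$, let $H^{s,l,b_0}$ consist of those $u$ whose derivatives of order at most $s$ along $\frac r\rho\pa_r$ and $\rho^{-1}\pa_y$ lie in $(r/\rho)^l\rho^{-b_0}L^2$. For other $s$, use duality and interpolation. Let $\Theta=\Theta_{s,w}$ be the quantization of $(p+2)^{s/2}w$, cut off to $r\geq2$. Choose $b_0$ with $r^{b_0+1}\leq Cw$, and set
\begin{equation}
\label{EqNorm}
  \|u\|_{s,l,w}:=\|u\|_{H^{s,l,b_0}}+\|\Theta u\|_{L^2}.
\end{equation}
Other choices of $b_0$ or of the elliptic operator $\Theta$ give equivalent norms. For $u$ supported in a region $r\leq C$ the weight is irrelevant, and we write $\|u\|_{s,l}$. This is the norm of $r^{l-n/2}H^s(\R_{\log r}\times Y)$.

The semiclassical cone spaces of \cite[\S3.2]{HintzCone} are defined by the same recipe in the variable $x$. Their weights $\frac{x}{x+h}$, $x+h$, $\frac{h}{x+h}$ equal $r/\rho$, $h\rho$, $\rho^{-1}$. Their vector fields $\frac{h}{x+h}x\pa_x$, $\frac{h}{x+h}\pa_y$ equal $\frac r\rho\pa_r$, $\rho^{-1}\pa_y$. The elliptic operator defining their norm becomes, on $r\geq 2$, an elliptic element of $h^{-\alpha}\Psi^s(r^{\sfb-\alpha})$. Therefore, uniformly in $h$,
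\begin{equation}
\label{EqDict}
  \|u\|_{\Hch^{s,l,\alpha,\sfb}}\sim h^{\frac n2-\alpha}\|u\|_{s,l,r^{\sfb-\alpha}},
\end{equation}
and the reader may take this as the definition of the left hand side. The order on the right is $\sfb(hr,y,\zeta)$. We do not freeze it at $x=0$, so nothing is lost in~\eqref{EqDict}.

We use the following properties, in which $r^{c+}$ means $r^{c+\eps}$ for every $\eps>0$. All constants are uniform over bounded families of symbols and weights.
\begin{enumerate}
\item[(C1)] An operator $A\in\Psi^s(w)$ has a principal symbol $a$, defined modulo $S^{s-1}(r^{-1+}w)$. If also $A'\in\Psi^{s'}(w')$, then $A^*\in\Psi^s(w)$, $AA'\in\Psi^{s+s'}(ww')$ and $i[A,A']\in\Psi^{s+s'-1}(r^{-1+}ww')$. Their principal symbols are $\bar a$, $aa'$ and $H_aa'$.
\item[(C2)] If $A\in\Psi^{s'}(w')$, then $\|Au\|_{s,l,w}\leq C\|u\|_{s+s',l',ww'}$ for all $l,l'$. Up to constants, the norms increase with $s$, $l$ and $w$. The norm of multiplication by a function on $\cC$ is bounded by the suprema of finitely many of its $r\pa_r$- and $\pa_y$-derivatives.
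\item[(C3)] Let $B\in\Psi^0(1)$ and $A_j\in\Psi^{s_j}(1)$, $1\leq j\leq J$. Suppose $\sum\la\zeta\ra^{-s_j}|a_j|\geq c>0$ on the support of the symbol of $B$, wherever $r+|\zeta|$ is large. Then $B=\sum B_jA_j+B_\infty$ with $B_j\in\Psi^{-s_j}(1)$ and $B_\infty\in\Psi^{-\infty}(r^{-\infty})$. The kernels of the $B_j$ can be supported close to that of $B$.
\item[(C4)] If $T\in\Psi^{-\infty}(r^{0+}w^2)$ has a principal symbol which is $\leq0$ for large $r$, then $\Re\la Tu,u\ra\leq C\|u\|^2_{-N,l,r^{-1/4}w}$ for all $N$ and $l$.
\end{enumerate}
In a chart $Z\in\R^n$, these are facts about the Weyl calculus for the metrics
\[
  \la Z\ra^{2\eps}\bigl(\la Z\ra^{-2}\dd Z^2+\la\zeta\ra^{-2}\dd\zeta^2\bigr),
\]
whose gain per order is $\la Z\ra^{-1+2\eps}\la\zeta\ra^{-1}$. A weight is continuous and temperate for each of them, because $\log w$ has bounded gradient in the metric and $|\log w|\leq C\log\rho$. See \cite[Theorems~18.5.4, 18.6.3, 18.6.7]{Hormander3} for composition, boundedness and the sharp G\aa rding inequality, and \cite{MelroseSc,VasyMini} for the passage to manifolds.

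We note two consequences of (C2). We have $\|u\|_{s,l-1,r^{-1/4}w}\sim\|\mu u\|_{s,l,w}$ with $\mu=r\rho^{-5/4}$, and $\mu$ and its $r\pa_r$-derivatives are $O(\min(r,r^{-1/4}))$. Hence
\begin{equation}
\label{EqGain}
  \|u\|_{s,l-1,r^{-1/4}w}\leq Ch^{1/4}\|u\|_{s,l,w}\quad\text{if }u\text{ is supported in }x\geq c>0.
\end{equation}
Also, for every $\eps>0$ there is $\varphi\in\CIc(\cC)$ with
\begin{equation}
\label{EqEhrling}
  \|u\|_{s-1,l-1,r^{-1/4}w}\leq\eps\|u\|_{s,l,w}+C_\eps\|\varphi u\|_{H^{s-1}}.
\end{equation}

\subsection{Elliptic theory at the tip}

Let $L_0$ be a second order elliptic operator on $\cC$ which commutes with dilations in $r$. Let $\hat L_0(\lambda)$ be the operator on $Y$ obtained by replacing $rD_r$ by $\lambda\in\C$, where $D=-i\pa$. Put
\begin{equation}
\label{EqLambda}
  \Lambda=\{-\Im\lambda\colon\hat L_0(\lambda)\text{ is not invertible on }\CI(Y)\}.
\end{equation}
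The Mellin transform gives the following classical fact \cite{Kondratiev}, \cite[Chapter~5]{MelroseAPS}.
\begin{enumerate}
\item[(C5)] $L_0\colon r^\gamma H^s(\R_{\log r}\times Y)\to r^\gamma H^{s-2}(\R_{\log r}\times Y)$ is invertible if and only if $\gamma\notin\Lambda$.
\end{enumerate}
We also use interior elliptic regularity on unit balls of the metric $(\rho/r)^2(\dd r^2+r^2k)$. It improves the order $s$ in $H^{s,l,b_0}$ and leaves $l,b_0$ unchanged.

\section{Propagation estimates at the cone point}
\label{SP}

\subsection{Admissible operators}

\begin{definition}[Admissible operators]
\label{DefAdm}
An operator $P$ of the form~\eqref{EqP} is \emph{admissible} if $\Delta_g\geq 0$ is the Laplacian, $Q_{1,z}$ is a first order operator in $x\pa_x,\pa_y$ with coefficients in $\CI(X)$, and $q_{0,z}\in\CI(X)$. The last two depend smoothly on $z=z(h)$, and $|z-1|\leq Ch$.
\end{definition}

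On $\cC$ we have
\begin{equation}
\label{EqPResc}
  P=r^{-2}L+r^{-1}q_{0,z}-z,\qquad L=x^2\Delta_g+Q_{1,z},
\end{equation}
where $L$ is an elliptic operator in $r\pa_r,\pa_y$ whose coefficients are evaluated at $x=hr$. Setting $h=0$ gives a dilation-invariant operator $L_0$ and the \emph{normal operator}
\[
  N(P)=r^{-2}L_0+r^{-1}q_{0,1}(0,y)-1.
\]
From now on $\Lambda$ is the set~\eqref{EqLambda} for this $L_0$.

Over $r\geq1$ and compact subsets of $X$, the family $P$ is bounded in $\Psi^2(1)$, with principal symbol $p$. The family $\Im P=\frac1{2i}(P-P^*)$ is bounded in $\Psi^1(r^{-1})$. Its principal symbol is $r^{-1}\beta$, where
\[
  \beta=\Im\Bigl(\sigma_1(Q_{1,z})\bigl(\xi\tfrac{\dd x}{x}+\eta\cdot\dd y\bigr)+q_{0,z}\Bigr)-x\,\frac{\Im z}{h}.
\]
Let $\beta_0(y,\zeta)$ be the value of $\beta$ at $x=0$, $z=1$. Since $h\leq x$ when $r\geq 1$, we have $\beta=\beta_0+O(x)$ for bounded $\zeta$.

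\subsection{Hamilton flow, thresholds, radiation conditions}

Let $\Sigma=\{p=0\}$. The Hamilton vector field of $p$ on $T^*\cC$ is $r^{-1}\sfH$, where
\begin{equation}
\label{EqH}
  \sfH=2\xi(r\pa_r-\eta\cdot\pa_\eta)+\bigl(2|\eta|^2-x\pa_x|\eta|^2\bigr)\pa_\xi+\pa_\eta|\eta|^2\cdot\pa_y-\pa_y|\eta|^2\cdot\pa_\eta.
\end{equation}
Since $r\pa_r=x\pa_x$, this is an $h$-independent vector field on phase space. We have
\begin{equation}
\label{EqHFacts}
  \sfH p=0,\qquad \sfH r=2\xi r,\qquad \sfH x=2\xi x,\qquad \sfH\xi\geq|\eta|^2\ \text{ for small }x.
\end{equation}

\emph{Bicharacteristics} are integral curves of $x^{-1}\sfH$ in $\Sigma\cap\{x>0\}$. Those with $\zeta=(-1,0)$ are the \emph{incoming rays}, and those with $\zeta=(1,0)$ the \emph{outgoing rays}. No other bicharacteristic reaches $x=0$ in finite time. Indeed, $J=x^2|\eta|^2$ satisfies $|x^{-1}\sfH J|\leq CJ$ by~\eqref{EqH}, and $J\leq x^2$ on $\Sigma$. A \emph{generalized broken bicharacteristic} (GBB) is either a bicharacteristic, or an incoming ray followed by any outgoing ray.

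The rays end at the \emph{radial sets} $\cR_{\rm in}=\{x=0,\ \zeta=(-1,0)\}$ and $\cR_{\rm out}=\{x=0,\ \zeta=(1,0)\}$. We also view these as subsets of the scattering phase space of $\cC$ over $r=\infty$. The \emph{thresholds}, called $r_{\rm in}$ and $r_{\rm out}$ in \cite[Definition~4.7]{HintzCone}, are
\begin{equation}
\label{EqThr}
  \vartheta_{\rm in}=-\tfrac12+\tfrac12\max_{\cR_{\rm in}}\beta_0,\qquad
  \vartheta_{\rm out}=-\tfrac12-\tfrac12\max_{\cR_{\rm out}}\beta_0.
\end{equation}

\begin{definition}[Injectivity of the normal operator]
\label{DefInj}
A function $v\in\bigcup_{b_0}H^{\infty,l,b_0}$ is \emph{outgoing of weight $l$} if $\WFsc(v)\subset\cR_{\rm out}$. This means that $Bv$ is a Schwartz function for every $B\in\Psi^0(1)$ microsupported away from $\cR_{\rm out}$. We say that $N(P)$ is \emph{injective at weight $l$ on outgoing functions} if $v=0$ is the only such function with $N(P)v=0$. The incoming versions use $\cR_{\rm in}$ instead.
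\end{definition}

\subsection{A commutator estimate and a weight}

For a weight $w$ put
\[
  \Gamma[w]:=\sfH\log w+\xi+\beta.
\]

\begin{lemma}[Commutator estimate]
\label{LemmaComm}
Let $\phi,\phi_0$ be real, smooth, compactly supported functions of $(x,y,\zeta)$. Their supports may meet $x=0$. Let $\Phi,\Phi_0\in\Psi^{-\infty}(1)$ have these principal symbols, and let $\chi^\sharp\in\CIc(X)$ equal $1$ near the supports of their kernels in both variables. Suppose that $w$ is a weight and that
\begin{enumerate}
\item[(i)] $\phi\,\sfH\phi\leq C\phi_0^2$;
\item[(ii)] $\Gamma[w]\leq-c<0$, for $r\geq 1$, on a fixed neighborhood of $\Sigma\cap\supp\phi$ in $\Sigma$.
\end{enumerate}
Then for all $s,l,N$,
\[
  \|\Phi u\|_{s,l,w}\leq C\bigl(\|\chi^\sharp Pu\|_{s-2,l-2,rw}+\|\Phi_0u\|_{s,l,w}+\|\chi^\sharp u\|_{-N,l-1,r^{-1/4}w}\bigr).
\]
The constant is uniform in $h$ and over bounded families of weights satisfying {\rm(ii)} with the same $c$ and the same neighborhood.
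\end{lemma}

\begin{proof}
For bounded $\zeta$, the function $\Gamma=\Gamma[w]$ and its $\zeta$-derivatives are $O(\log\rho)$. A point of $\supp\phi$ with $|p|$ small lies at distance $O(|p|)$, in its fiber, from a point of $\Sigma$ at which (ii) holds. So $\Gamma\leq-c+C|p|\log\rho$ there, and the same bound is trivial where $|p|$ is not small. By the Cauchy--Schwarz inequality,
\begin{equation}
\label{EqOffSigma}
  2\Gamma+c\leq C_1p^2\log^2\rho\quad\text{on }\supp\phi.
\end{equation}

Let $B=\Theta\Phi$, $B_0=\Theta\Phi_0$ and $A=B^*rB$, with $\Theta$ as in~\eqref{EqNorm}. For fixed $h$ these operators have smooth compactly supported kernels, so all pairings below are defined. We have
\[
  2\Im\la rBPu,Bu\ra=\la Tu,u\ra,\qquad T=i[P,A]+2(\Im P)A.
\]
The symbol $\tilde w=(p+2)^{s/2}w$ of $\Theta$ satisfies $\sfH\log\tilde w=\sfH\log w$. Hence $T\in\Psi^{-\infty}(r^{0+}w^2)$ has principal symbol
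\[
  r^{-1}\sfH(r\phi^2\tilde w^2)+2\beta\phi^2\tilde w^2=2\tilde w^2(\phi^2\Gamma+\phi\,\sfH\phi).
\]
By (i) and~\eqref{EqOffSigma}, the operator
\[
  T+cB^*B-C_2B_0^*B_0-C_2P^*B^*(\log\rho)^2BP
\]
has a nonpositive principal symbol when $C_2$ is large. Its kernel is supported where $\chi^\sharp=1$ in both variables. Applying (C4) to $\chi^\sharp u$ gives
\[
  c\|Bu\|^2\leq2\|rBPu\|\|Bu\|+C_2\|B_0u\|^2+C_2\|(\log\rho)BPu\|^2+C\|\chi^\sharp u\|^2_{-N,l-1,r^{-1/4}w}.
\]
Absorb the factor $\|Bu\|$ on the right and use (C2). This bounds $\|\Theta\Phi u\|$ as claimed. The remaining part $\|\Phi u\|_{H^{s,l,b_0}}$ of the norm is bounded by the last term of the estimate, again by (C2).
\end{proof}

We now extend~\eqref{EqIWeight} off $\Sigma$. Put
\[
  f=\frac{(\xi-1)^2+|\eta|^2}{1+\xi^2+|\eta|^2},\qquad r_R=\frac{Rr}{R+r}\quad(R\geq1).
\]
Then $f$ is an order function with $0\leq f\leq2$. It vanishes only at $\zeta=(1,0)$, and $f=1-\xi$ on $\Sigma$. For $r\geq1$ we have $\frac12\leq r_R\leq\min(r,R)$ and $r\pa_r\log r_R=\frac{R}{R+r}$.

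\begin{lemma}[The weight]
\label{LemmaWeight}
Let $\sfb$ be an order function with $\sfH\sfb\leq0$ on $\Sigma$, $\sfb>\vartheta_{\rm in}$ on $\cR_{\rm in}$, and $\sfb<\vartheta_{\rm out}$ on $\cR_{\rm out}$. There exist $x_1,c>0$ and $K\geq2$ such that for all $M,R\geq1$ the weight
\[
  w_{M,R}:=r^\sfb(Kr_R)^{Mf}
\]
satisfies $\Gamma[w_{M,R}]\leq-c$ on $\Sigma\cap\{x\leq2x_1,\ r\geq1\}$. For fixed $M$ these weights form a bounded family, and
\begin{equation}
\label{EqCompare}
  r^\sfb\leq w_{M,R}\leq(KR)^{2M}r^\sfb.
\end{equation}
\end{lemma}

\begin{proof}
The last sentence follows from the bounds on $f$ and $r_R$, and from the uniform boundedness of $(r\pa_r)^j\log r_R$ for $j\geq1$. Since $\sfH$ is tangent to $\Sigma$, we have on $\Sigma$
\[
  \Gamma[w_{M,R}]=(\sfH\sfb)\log r+\bigl[(2\sfb+1)\xi+\beta\bigr]+M\Bigl[2\xi(1-\xi)\frac{R}{R+r}-(\sfH\xi)\log(Kr_R)\Bigr].
\]
The first term is $\leq0$. By~\eqref{EqThr}, the threshold conditions say that $(2\sfb+1)\xi+\beta_0<0$ on $\cR_{\rm in}\cup\cR_{\rm out}$. This union is the zero set of $\eta$ in the compact set $\Sigma\cap\{x=0\}$. So there are $c,C_0,x_1>0$ such that the first bracket is at most $-c+C_0|\eta|^2$ for $x\leq2x_1$.

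Shrink $x_1$ so that $\sfH\xi\geq|\eta|^2$ for $x\leq2x_1$. On $\Sigma$ we have $\xi(1-\xi)\leq1-\xi^2=|\eta|^2$. The second bracket is therefore at most $(2-\log\frac K2)|\eta|^2$. Take $K=2e^{C_0+2}$.
\end{proof}

\subsection{The propagation theorem}

In the statement, $E$ is a semiclassical cone operator of order $0$, that is, an element of the class $\Psi^0_{\mathrm c\hbar}(X)$ of \cite{HintzCone}. We use only one property of this class. After multiplication on the left by an element of $\CIc(X^\circ)$, such an operator is the sum of a semiclassical pseudodifferential operator of order $0$ on $X^\circ$ and an operator whose kernel is smooth and vanishes to infinite order at $h=0$ and at $x'=0$. In particular, over $x>0$ the set $\Ell(E)$ is the usual semiclassical elliptic set, and the elliptic estimate holds on it.

\begin{thm}[Propagation through the cone point]
\label{ThmMain}
Let $P$ be admissible, and let $s,l,\alpha,N\in\R$ with $l-\frac n2\notin\Lambda$. Let $\sfb$ be an order function with
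\[
  \sfH\sfb\leq0\ \text{on }\Sigma,\qquad \sfb-\alpha>\vartheta_{\rm in}\ \text{on }\cR_{\rm in},\qquad \sfb-\alpha<\vartheta_{\rm out}\ \text{on }\cR_{\rm out}.
\]
Let $\chi,\tilde\chi\in\CIc(X)$ equal $1$ near $\pa X$, with $\tilde\chi=1$ on $\supp\chi$. Let $E\in\Psi^0_{\mathrm c\hbar}(X)$ have kernel supported in $\tilde\chi^{-1}(1)\times\tilde\chi^{-1}(1)$.
\begin{enumerate}
\item {\rm(Forward estimate.)} Assume that $N(P)$ is injective at weight $l$ on outgoing functions. Assume that every backward GBB starting over $\supp\chi$ reaches $\Ell(E)$ in finite time without leaving $\tilde\chi^{-1}(1)$. Then
\begin{equation}
\label{EqFw}
  \|\chi u\|_{\Hch^{s,l,\alpha,\sfb}}\leq C\Bigl(\|\tilde\chi Pu\|_{\Hch^{s-2,l-2,\alpha,\sfb+1}}+\|Eu\|_{\Hch^{s,l,\alpha,\sfb}}+h^{1/4}\|\tilde\chi u\|_{\Hch^{-N,l,\alpha,\sfb}}\Bigr).
\end{equation}
\item {\rm(Backward estimate.)} Assume that $N(P)^*$ is injective at weight $2-l$ on incoming functions, and that the condition on GBBs holds in the forward direction. Then
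\begin{equation}
\label{EqBw}
\begin{split}
  \|\chi u\|_{\Hch^{2-s,2-l,-\alpha,-\sfb-1}}\leq C\Bigl(&\|\tilde\chi P^*u\|_{\Hch^{-s,-l,-\alpha,-\sfb}}+\|Eu\|_{\Hch^{2-s,2-l,-\alpha,-\sfb-1}}\\
  &+h^{1/4}\|\tilde\chi u\|_{\Hch^{-N,2-l,-\alpha,-\sfb-1}}\Bigr).
\end{split}
\end{equation}
\end{enumerate}
Each estimate holds for all $u$ for which its right hand side is finite, with $C$ independent of $u$ and $h$.
\end{thm}

\begin{rmk}[Comparison of the statements]
Theorem~4.10 of \cite{HintzCone} also assumes that $\sfb$ is constant near the radial sets and that $\sqrt{-\sfH\sfb}$ is smooth. Remark~4.12 there anticipates that a sharp G\aa rding inequality would remove these assumptions. The error term there has an unspecified power $h^\delta$, $\delta>0$. The exclusion of indicial weights is not repeated in that statement, but it is a hypothesis of Lemma~4.8, on which its proof rests. It is necessary by Appendix~\ref{SA}.
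\end{rmk}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
We prove (1) in Steps 1--4 and deduce (2) in Step 5. By~\eqref{EqDict} we may assume $\alpha=0$. We may also assume $-N\leq s-1$. With $w=r^\sfb$, the claim is
\[
  \|\chi u\|_{s,l,w}\leq C\cD(u),\qquad
  \cD(u):=\|\tilde\chi Pu\|_{s-2,l-2,rw}+\|Eu\|_{s,l,w}+h^{1/4}\|\tilde\chi u\|_{-N,l,w}.
\]
Let $U=\{\tilde\chi\neq0\}$ and $U^\circ=U\cap\{x>0\}$. If $\chi^\sharp\in\CIc(U)$, then $\chi^\sharp/\tilde\chi$ is smooth, so norms of $\chi^\sharp u$ and $\chi^\sharp Pu$ are bounded by those of $\tilde\chi u$ and $\tilde\chi Pu$. For $h$ bounded away from $0$, the variable $r$ is bounded on $U$, and the claim is the elliptic estimate for $L$. For the same reason, $\|\chi^\sharp u\|_{s,l,w}$ is finite for each fixed $h$ if $\cD(u)$ is. From now on $h$ is small.

\pfstep{Step 1: away from the cone point.} This step is the usual proof of real principal type propagation. Call a point of phase space over $U^\circ$ \emph{controlled} if $\|Bu\|_{s,l,w}\leq C\cD(u)$ for some semiclassical operator $B$ of order $0$ which is elliptic at that point and has kernel compactly supported in $U^\circ\times U^\circ$. The controlled set is open. By (C3) it contains the points over $U^\circ$ which lie in $\Ell(E)$ or outside $\Sigma$. Also by (C3), every such $B$ microsupported in the controlled set satisfies $\|Bu\|_{s,l,w}\leq C\cD(u)$.

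Control propagates forward along bicharacteristics over $U^\circ$. To see this, subdivide the curve and take coordinates $(t,\sigma)$ on phase space in which $\sfH=\pa_t$ and the segment is $\{\sigma=0,\ 0\leq t\leq t_1\}$. Suppose its initial point is controlled. Let $\phi=\phi_1(t)\phi_2(\sigma)$, where $0\leq\phi_1\in\CIc((-\eps,t_1+\eps))$ has $\phi_1(t_1)>0$ and $\phi_1'\leq0$ on $t\geq\eps$, and $\phi_2$ has small support and $\phi_2(0)=1$. For small $\eps$, condition (i) of Lemma~\ref{LemmaComm} holds with $\phi_0$ supported in the controlled set.

Cut $t$ off outside a neighborhood of $\supp\phi$. On $\Sigma$ we have $\Gamma[w]=(\sfH\sfb)\log r+(2\sfb+1)\xi+\beta\leq C$. So for large $\kappa$ the weight $e^{-\kappa t}w$, which is comparable to $w$, satisfies (ii). Lemma~\ref{LemmaComm} with $\chi^\sharp\in\CIc(U^\circ)$, together with~\eqref{EqGain}, shows that the endpoint is controlled.

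Only outgoing rays reach $x=0$ in the backward direction. The hypothesis on GBBs therefore gives:
\begin{equation}
\label{EqCtrl}
  \text{every point over }\supp\chi\cap\{x>0\}\text{ with }\zeta\neq(1,0)\text{ is controlled.}
\end{equation}

\pfstep{Step 2: an estimate with compact error.} Take $x_1$ from Lemma~\ref{LemmaWeight}, so small that $\chi=1$ on $x\leq2x_1$. Let $\chi_1\in\CIc([0,x_1))$ be a nonincreasing function of $x$, equal to $1$ on $[0,x_1/2]$. We claim that for each $M\geq1$ there are $C_M$ and $\varphi_M\in\CIc(\cC)$ such that, for all $R\geq1$ and all small $h$,
\begin{equation}
\label{EqKey}
  \|\chi_1u\|_{s,l,w_{M,R}}\leq C_M\bigl(R^{2M}\cD(u)+\|\varphi_M\chi_1u\|_{H^{s-1}}\bigr).
\end{equation}

Write $w'=w_{M,R}$. Choose $\psi(r)$ equal to $1$ on $r\leq3$ and to $0$ on $r\geq4$. Choose a real $\varpi\in\CIc((-\frac12,\frac12))$ equal to $1$ near $0$, and $\chi^\sharp\in\CIc(\{x<2x_1\})$ equal to $1$ near $\{x\leq x_1\}$. Using a quantization with kernel close to the diagonal, we decompose
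\[
  \chi_1=\psi+\Phi+\Phi',\qquad \Phi=(1-\psi)\chi_1\Op(\varpi(p)).
\]

The principal symbol $\phi=\chi_1\varpi(p)$ of $\Phi$ satisfies $\phi\,\sfH\phi=2\xi x\chi_1\chi_1'\varpi(p)^2$. This is $\leq0$ outside the compact set $\{\xi\leq0,\ x_1/2\leq x\leq x_1,\ |p|\leq\frac12\}$, which is controlled by~\eqref{EqCtrl}. So condition (i) of Lemma~\ref{LemmaComm} holds for a $\phi_0$ whose quantization obeys $\|\Phi_0u\|_{s,l,w}\leq C\cD(u)$. Condition (ii) for $w'$ is Lemma~\ref{LemmaWeight}. The operator $\Phi'$ is microsupported where $P$ is elliptic, so (C3) applies to it. Together these give
\begin{equation}
\label{EqFar}
  \|(\Phi+\Phi')u\|_{s,l,w'}\leq C_M\bigl(\|\chi^\sharp Pu\|_{s-2,l-2,rw'}+\|\Phi_0u\|_{s,l,w'}+\|\chi^\sharp u\|_{-N,l-1,r^{-1/4}w'}\bigr).
\end{equation}

For the remaining piece, \eqref{EqPResc} gives
\[
  L_0(\psi u)=r^2\psi Pu+(L_0-L)(\psi u)+[L,\psi]u-(rq_{0,z}-r^2z)\psi u.
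\]
On $\supp\psi$, the coefficients of $L-L_0$ and their $r\pa_r$- and $\pa_y$-derivatives are $O(h)$. Since $l-\frac n2\notin\Lambda$, property (C5) yields
\begin{equation}
\label{EqTip}
  \|\psi u\|_{s,l}\leq C\bigl(\|\psi Pu\|_{s-2,l-2}+h\|\psi u\|_{s,l}\bigr)+C_M\|\chi_1u\|_{s-1,l-1,r^{-1/4}w'}.
\end{equation}
For small $h$ we absorb the second term.

Add~\eqref{EqFar} and~\eqref{EqTip}. In the last term of~\eqref{EqFar}, write $\chi^\sharp=\chi_1+(\chi^\sharp-\chi_1)$ and apply~\eqref{EqGain} to the second summand. Using~\eqref{EqCompare} to pass from $w'$ to $w$, we obtain
\[
  \|\chi_1u\|_{s,l,w'}\leq C_M\bigl(R^{2M}\cD(u)+\|\chi_1u\|_{s-1,l-1,r^{-1/4}w'}\bigr).
\]
Now~\eqref{EqEhrling}, which is uniform in $R$ and $h$, gives~\eqref{EqKey}.

\pfstep{Step 3: removal of the error.} We claim that for small $h$,
\begin{equation}
\label{EqNear}
  \|\chi_1u\|_{s,l,w}\leq C\cD(u).
\end{equation}
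If not, there are $h_j\to0$ and $u_j$ such that $v_j=\chi_1u_j$ satisfies $\|v_j\|_{s,l,w}=1$, while $\cD(u_j)\to0$. The $v_j$ are bounded in $H^{s,l,b_0}$ for a fixed $b_0$. Along a subsequence they converge weakly in this space to some $v$, and by Rellich's theorem they converge strongly in $H^{s-1}_{\rm loc}(\cC)$.

On any compact subset of $\cC$ we have $v_j=u_j$ for large $j$, and the coefficients of $P$ converge in $\CI$ to those of $N(P)$. Hence $N(P)v=0$, and $v\in H^{\infty,l,b_0}$ by elliptic regularity. The estimate~\eqref{EqKey} with $M=R=1$ gives $1\leq C\|\varphi_1v\|_{H^{s-1}}$, so $v\neq0$.

It remains to show that $v$ is outgoing. Fix $M$, and let $R_j\to\infty$ so slowly that $R_j^{2M}\cD(u_j)$ stays bounded. By~\eqref{EqKey}, the functions $\Theta_jv_j$ are bounded in $L^2$, where $\Theta_j=\Theta_{s,w_{M,R_j}}$ at $h=h_j$. Over compact subsets of $\cC$, the symbols of $\Theta_j$ converge in $S^s$ to that of $\Theta_{s,w_M}$ at $h=0$, where
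\[
  w_M=r^{\sfb^0}(Kr)^{Mf^0},\qquad \sfb^0=\sfb|_{x=0},\quad f^0=f|_{x=0}.
\]
These operators are properly supported, uniformly in $j$, so $\Theta_jv_j\to\Theta_{s,w_M}v$ as distributions. Thus $\|v\|_{s,l,w_M}<\infty$ for every $M$.

Let $B\in\Psi^0(1)$ be microsupported away from $\cR_{\rm out}$. On its microsupport we have $f^0\geq c>0$ for large $r$, and so $w_M\geq r^{b_0+cM}$ there. By (C2), $Bv\in H^{s,l,b_0+cM}$ for every $M$. Since also $Bv\in H^{\infty,l,b_0}$, interpolation shows that $Bv$ is a Schwartz function. So $v$ is a nonzero outgoing solution of weight $l$. This contradicts the hypothesis and proves~\eqref{EqNear}.

\pfstep{Step 4: the outgoing rays.} By~\eqref{EqNear}, all points over $0<x<x_1/2$ are controlled. An outgoing ray, followed backward from a point over $\supp\chi$, stays over $\tilde\chi^{-1}(1)$ until it enters this region or $\Ell(E)$. By Step 1, the restriction $\zeta\neq(1,0)$ can thus be dropped from~\eqref{EqCtrl}. Hence $\|(\chi-\chi_1)u\|_{s,l,w}\leq C\cD(u)$. Adding~\eqref{EqNear} proves~\eqref{EqFw}.

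\pfstep{Step 5: the backward estimate.} Complex conjugation acts on phase space by $\iota\colon\zeta\mapsto-\zeta$. This map reverses $\sfH$ and exchanges the radial sets. The transpose $P^tu=\overline{P^*\bar u}$ is admissible, and its function $\beta_0$ is $\beta_0\circ\iota$. By~\eqref{EqThr}, its thresholds are $\vartheta^t_{\rm in}=-1-\vartheta_{\rm out}$ and $\vartheta^t_{\rm out}=-1-\vartheta_{\rm in}$. So the orders
\[
  (s^t,l^t,\alpha^t,\sfb^t)=(2-s,\ 2-l,\ -\alpha,\ -1-\sfb\circ\iota)
\]
satisfy the monotonicity and threshold conditions for $P^t$. Transposing $r^{-2}L_0$ in (C5) shows that $l^t-\frac n2$ lies outside the set $\Lambda$ of $P^t$. The hypotheses of (2) become those of (1) for $P^t$ and the complex conjugates of $E,\chi,\tilde\chi$. The estimate~\eqref{EqFw} for $P^t$ and $\bar u$ is then~\eqref{EqBw}.
\end{proof}

\appendix
\section{Failure of the estimate at indicial weights}
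\label{SA}

Suppose $l-\frac n2\in\Lambda$. Since $\hat L_0(\lambda)$ has index zero, there are $\lambda$ with $-\Im\lambda=l-\frac n2$ and $0\neq v_0\in\CI(Y)$ with $\hat L_0(\lambda)v_0=0$. Fix $0\neq\varphi\in\CIc((-2,-1))$ and put
\[
  u_\eps=\eps^{1/2}r^{i\lambda}v_0(y)\varphi(\eps\log r).
\]
This function is supported in $r<e^{-1/\eps}$, and $\|u_\eps\|_{s,l}\sim1$ for every $s$ as $\eps\to0$. By~\eqref{EqPResc}, $\|Pu_\eps\|_{s-2,l-2}=O(\eps+h)$. If the kernel of $E$ is compactly supported in $X^\circ\times X^\circ$, then $Eu_\eps=0$ for small $h$. Letting $\eps,h\to0$, we see that~\eqref{EqFw} fails, with any positive power of $h$ in the error term. By Step~5, so does~\eqref{EqBw}.

Injectivity alone does not exclude such weights. For $n=1$ and $P=h^2D_x^2-1$ we have $\Lambda=\{0,1\}$. The outgoing solutions of $N(P)=D_r^2-1$ are the multiples of $e^{ir}$. Thus $N(P)$ is injective on outgoing functions at every weight $l\geq\frac12$, including the indicial weights $\frac12$ and $\frac32$.

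\end{document}
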